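\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cY{{\mathcal Y}}\def\cZ{{\mathcal Z}}
\def\fX{{\mathfrak X}}\def\fY{{\mathfrak Y}}\def\fu{{\mathfrak u}}
\def\Hom{\mathrm{Hom}}

\title{Intersections of two Cayley Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The four dimensional subspaces of $\CC^7$ that are isotropic for a general pencil of
three-forms are parametrized by a Fano fourfold of index one and Picard number one,
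of type (c3) in K\"uchle's list. We show that every smooth fourfold in this family is
rational and has a full exceptional collection.
\end{abstract}

\section{Introduction}

Exactly four families of Fano threefolds of Picard number one have a diagonal Hodge
diamond, one for each value of the index:
$$\PP^3,\qquad Q^3,\qquad V_5,\qquad V_{22}.$$
All of them are rational and have full exceptional collections. The last one was
described by Mukai as the variety of three dimensional subspaces of $\CC^7$ that are
isotropic for a net of two-forms.

This paper is about a four dimensional analogue of $V_{22}$. The four dimensional
subspaces of $\CC^7$ on which a general three-form vanishes are the points of the
Cayley Grassmannian $CG\subset G(4,7)$, see \cite{ma}. Two three-forms thus define a
subscheme
$$X=CG_1\cap CG_2\subset G(4,7).$$
Whenever their common zero locus $X$ is smooth of dimension four, we call it a
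{\it K\"uchle fourfold of type} (c3). It is then a Fano manifold of index one, Picard
number one and degree $72$. Its Hodge diamond is diagonal, with $h^{2,2}=15$
\cite{kue}. This raises two questions: is $X$ rational, and does it have a full
exceptional collection? We answer both, over the complex numbers.

\begin{theorem}\label{rat}
Every K\"uchle fourfold of type {\rm (c3)} is rational.
\end{theorem}

The two forms also define a codimension two linear section $B$ of $G(3,7)$, and the
scheme $Y\subset G(2,7)$ of their common null planes. We denote by $\cC_B$ the
Kuznetsov component of $B$.

\begin{theorem}\label{fec}
For every K\"uchle fourfold $X$ of type {\rm (c3)} there is a semiorthogonal
decomposition
$$D^b(X)=\langle \cC_B,\,E_4,\,E_3,\,E_2,\,E_1,\,D^b(Y)\rangle ,$$
where the objects $E_i$ are exceptional. The scheme $Y$ consists of eight reduced
points, and $\cC_B$ is generated by seven orthogonal exceptional objects. In
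particular $X$ has a full exceptional collection, of length $19$.
\end{theorem}

The derived categories of the K\"uchle fourfolds of higher Picard number were
described by Kuznetsov \cite{ku2}, and a full exceptional collection on $CG$ was found
by Guseva \cite{gu}. Irrationality in K\"uchle's list was recently studied by Fay,
through quantum cohomology \cite{fa}. Lin, Zhang and Zhang \cite{lzz} have disproved
Orlov's conjecture that a full exceptional collection implies rationality. They
conjecture that it does hold for Fano manifolds, and prove this for fourfolds of index
at least two. Our fourfolds lie in the case they leave open, and satisfy the
conjecture. We know of no Fano fourfold of index one and Picard number one in the
literature with a full exceptional collection.

The first theorem is obtained by projecting from a null plane. For the second one we
observe that $X$ and $Y$ are the critical loci of one function on the two sides of a
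flip. Both sides are quotients by $\CC^*$ of the cone over $G(4,9)$. This cone is
singular, so the theory of windows \cite{se,hl,bfk} does not apply to it, and we work
with a noncommutative resolution. Such resolutions play a similar role in
\cite{ads,rs,doy}, and our comparison of the two sides follows ideas of Orlov \cite{or}
and Yeung \cite{ye} on graded Gorenstein rings. The main point is
Proposition \ref{lattice}, which computes the category that replaces the fixed locus.

\section{Pencils of three-forms}

\subsection{Three zero loci}

Let $V$ be a seven dimensional vector space and $\Omega_1,\Omega_2\in\wedge^3V^*$.
Denote by $U$, $W$, $N$ the tautological bundles on $G(4,V)$, $G(3,V)$, $G(2,V)$. The
two forms define a section of each of the following globally generated bundles.

\begin{center}
\begin{tabular}{llcc}
base & bundle & zero locus & expected dimension\\
$G(4,V)$ & $(\wedge^3U^*)^{\oplus 2}$ & $X$ & $4$\\
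$G(3,V)$ & $(\wedge^3W^*)^{\oplus 2}$ & $B$ & $10$\\
$G(2,V)$ & $(\wedge^2N^*\otimes (V/N)^*)^{\oplus 2}$ & $Y$ & $0$
\end{tabular}
\end{center}

A point of $Y$ is a plane $N$ such that $\Omega_i(N,N,V)=0$ for $i=1,2$. We call it a
{\it null plane}.

\begin{lemma}\label{eight}
The scheme $Y$ is never empty. If it is finite, its length is eight.
\end{lemma}

{\it Proof.}
By Pieri's formula (compare \cite{dfmr}), the top Chern class of
$\wedge^2N^*\otimes(V/N)^*$ is
$\sum_i(-1)^i\sigma_i\sigma_1^{5-i}=2\sigma_{41}+2\sigma_{32}$. Both Schubert classes
are self-dual, so the square of this class has degree eight.
$\Box$

\subsection{Projection from a null plane}

Let $N$ be a null plane. Sending $U$ to $U+N$ defines a morphism from the open subset
of $X$ where $U\cap N=0$ to the space $\PP^4$ of hyperplanes containing $N$.

\begin{proposition}
For general $\Omega_1,\Omega_2$, this projection is birational.
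\end{proposition}

{\it Proof.}
Write a hyperplane containing $N$ as $U_0\oplus N$. The complements to $N$ in it are
the graphs of the linear maps $\phi:U_0\rightarrow N$. Since $N$ is null, the
expression
$$\Omega_i(a+\phi a,\;b+\phi b,\;c+\phi c),\qquad a,b,c\in U_0,$$
has no terms of degree two or three in $\phi$. So the fiber of the projection is
defined by eight affine linear equations in eight unknowns. It is one point if their
linear part
$$\Hom(U_0,N)\longrightarrow(\wedge^3U_0^*)^{\oplus 2}$$
is invertible, which is an open condition.

This condition can be met. Choose coordinates $n_1,n_2$ on $N$, extended to $V$ so as
to vanish on $U_0$, and a two-form $\omega$ on $V/N$ which is non degenerate on $U_0$.
For $\Omega_i=n_i\wedge\omega$, the plane $N$ is null and the linear part is the
isomorphism $(\phi_1,\phi_2)\mapsto(\phi_1\wedge\omega,\phi_2\wedge\omega)$.

The triples $(N,\Omega_1,\Omega_2)$ with $N$ null form a vector bundle over $G(2,V)$.
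It has the same dimension as the space of pairs of forms, which it dominates by
Lemma \ref{eight}. Hence for a general pair, the general fiber of the projection is
one point. Since $X$ is irreducible, this proves the claim.
$\Box$

\medskip
Rationality specializes in smooth projective families \cite{kt}, so
Theorem \ref{rat} follows.

\subsection{Linear sections of $G(3,7)$}

We write $abc$ for a non increasing triple of integers $(a,b,c)$. The notation
$\alpha\subset\beta$ means that $\alpha_i\le\beta_i$ for all $i$, and $\alpha+m$ is
obtained by adding $m$ to each entry. Let $A$ be the set of the five partitions
contained in $210$, and $\Sigma$ the set of the fourteen partitions contained in
$321$. Thus
$$\Sigma=A\cup(A+1)\cup\{320,\,220,\,310,\,300\}.$$
We will use the following two results.
\begin{enumerate}
\item (Fonarev \cite{fo}.) The Schur powers of the dual tautological bundle indexed by
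$A$ form an exceptional collection on $G(3,7)$. If $\cA$ is their span, then
$D^b(G(3,7))=\langle\cA,\cA(1),\ldots,\cA(6)\rangle$. The same holds for $\Sigma$ on
$G(4,9)$, with nine blocks.
\item (Kuznetsov \cite{ku3}.) Let $M$ be a projective manifold of dimension $n$, with
$\omega_M=\cO(-m)$ and $D^b(M)=\langle\cA,\ldots,\cA(m-1)\rangle$. On a smooth
hyperplane section, $m-1$ consecutive blocks remain fully faithful and semiorthogonal.
Their complement is Calabi-Yau of dimension $d=n+1-2m$. If it is not zero, it has non
zero Hochschild homology in degree $-d$.
\end{enumerate}
We define $\cC_B$ as the left orthogonal of five consecutive twists of $\cA$ in
$D^b(B)$.

\begin{proposition}\label{cy}
If $B$ is smooth of dimension ten, $\cC_B$ is Calabi-Yau of dimension zero.
\end{proposition}

{\it Proof.}
By Bertini, $B$ lies in a smooth hyperplane section $H$ of $G(3,V)$. We claim that $H$
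has no odd rational cohomology. It is enough to check this when $H$ is defined by a
general form. A point $W$ of $H$ is contained in some isotropic $U$, since this
imposes three linear conditions on the line $U/W\subset V/W$. So $H$ is dominated by a
$\PP^3$-bundle over $CG$. The claim follows, because $CG$ is smooth with a
decomposition into affine cells \cite{ma}.

The complement of six blocks in $D^b(H)$ is Calabi-Yau of dimension $-1$, so by the
claim it is zero. We may therefore apply Kuznetsov's theorem again, with $M=H$, $n=11$
and $m=6$.
$\Box$

\begin{lemma}\label{semisimple}
Let $\cC$ be a smooth and proper, idempotent complete dg category, Calabi-Yau of
dimension zero. If Chern characters span $HH_0(\cC)$, then $\cC$ is generated by
orthogonal exceptional objects.
\end{lemma}

{\it Proof.}
Let $\Delta$ be the diagonal bimodule and $\Delta^!$ the inverse Serre bimodule, so
that $HH_0(\cC)=\Hom(\Delta^!,\Delta)$. The isomorphisms form a non empty Zariski open
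subset of this space, and the Chern characters form a Zariski dense subgroup. So there
is an object $E$ such that $ch(E)$ is an isomorphism. But $ch(E)$ is by definition a
composition $\Delta^!\rightarrow E^\vee\boxtimes E\rightarrow\Delta$. Hence the
identity functor is a direct summand of $R\Hom(E,-)\otimes E$.

Every morphism $f$ in the homotopy category of $\cC$ is therefore a retract of a
morphism induced by a linear map, and so satisfies $f=fgf$ for some $g$. It follows
that a non zero morphism between indecomposable objects is invertible. By properness
no non zero object is isomorphic to a non trivial shift of itself. So the
indecomposable objects are exceptional, and two of them are orthogonal unless they
differ by a shift.
$\Box$

\section{The cone over $G(4,9)$}

\subsection{A flip}

Let $Z^+$, $Z^0$, $Z^-$ be the total spaces of the duals of the three bundles in the
table above. The sections defined by $\Omega_1,\Omega_2$ give a function $w$ on each of
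them. We let $\CC^*$ scale the fibers, and we call {\it degree} the resulting grading.
Thus $w$ has degree one.

In this section $D(-)$ is the $\CC^*$-equivariant bounded derived category of coherent
sheaves. Subcategories are thick and stable under twisting by characters of $\CC^*$,
and we omit these twists from the notation. The symbol $\Hom^\bullet$ stands for the sum
over all shifts and all such twists. An object $E$ is exceptional if
$\Hom^\bullet(E,E)=\CC$. Let $\cN\subset D(Z^0)$ be generated by the bundles
$W_\alpha=S^\alpha W^*$, for $\alpha\in A\cup(A+1)$.

\begin{theorem}\label{flip}
There is a $\CC[w]$-linear semiorthogonal decomposition
$$D(Z^+)=\langle\cN,\,E_4,\,E_3,\,E_2,\,E_1,\,D(Z^-)\rangle ,$$
where the objects $E_i$ are exceptional.
\end{theorem}

The proof takes the rest of this section. From now on $U$ and $W$ also denote vector
spaces of dimensions four and three. Consider the stacks
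$$\begin{array}{rcl}
\fX&=&[\,\Hom(U,V)\oplus(\wedge^3U)^{\oplus 2}\,/\,GL(U)\,],\\[2pt]
\fY&=&[\,\Hom(W,V)\oplus(\wedge^3W)^{\oplus 2}\,/\,GL(W)\,].
\end{array}$$
We write their points as $(x,p_1,p_2)$ and set $w=\sum_i\langle x^*\Omega_i,p_i\rangle$.
On $\fX$ we let $\cO(1)=\det U^*$, and $U_\alpha=S^\alpha U^*$ for a partition $\alpha$
with at most three parts.

The open substacks of $\fX$ and $\fY$ where $x$ is injective are $Z^+$ and $Z^0$. Their
complements have codimension at least two. By Bott's theorem the generators of $\cN$
have no higher extensions on $Z^0$, so we may regard $\cN$ as a subcategory of $D(\fY)$.

Since $\wedge^3U=U^*(-1)$, a point of $\fX$ consists of nine linear forms on $U$, two
of which are twisted. The ring of $SL(U)$-invariants
$$R=\bigoplus_{k\in\ZZ}R_k,\qquad R_k=\Hom^\bullet(\cO,\cO(k)),$$
is therefore the coordinate ring of the cone over $G(4,9)$. We call $k$ the
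{\it weight}. A Pl\"ucker coordinate involving $j$ of the forms $p_1,p_2$ has weight
$1-j$ and degree $j$. The ring $R$ is Gorenstein of dimension $21$, and
$\omega_R=R(-1)$ because $\omega_{Z^+}=\cO(-7+2\cdot 3)$.

The locus where some coordinate of weight $1$ is non zero is $Z^+$. Some coordinate of
weight $-1$ is non zero exactly when $N=\ker p_1\cap\ker p_2$ is a plane on which $x$
is injective. Up to a unique isomorphism, such a point is determined by $x(N)$ and by
the images of $p_1,p_2$ in $\wedge^2x(N)\otimes V/x(N)$, which are arbitrary. So this
locus is $Z^-$, with its function $w$.

\subsection{A noncommutative resolution}

Let $T=\bigoplus_{\alpha\in\Sigma}U_\alpha$ and
$\Lambda=\bigoplus_k\Hom^\bullet(T,T(k))$. As an $R$-module, $\Lambda$ is the module of
twisted sections of $End(T)$ on $G(4,9)$. It is Cohen-Macaulay. Indeed, the
intermediate cohomology of the $d$-th twist vanishes by Bott's theorem for $d\ge0$, by
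Fonarev's theorem for $-9<d<0$, and by Serre duality for $d\le-9$. Moreover $\Lambda$
has finite global dimension, by the construction of \cite{ku1} applied to Fonarev's
decomposition. In other words it is a noncommutative crepant resolution of $R$; see
also \cite{doy}.

So the subcategory $\cD\subset D(\fX)$ generated by all the $T(k)$ is the bounded
derived category of finitely generated bigraded $\Lambda$-modules. Since $\Lambda$ is
Cohen-Macaulay and self-dual, local duality gives
\begin{equation}\label{serre}
\Hom^\bullet(M,F)^*\simeq\Hom^\bullet(F(1),M[21])
\end{equation}
for $M,F\in\cD$, when the cohomology of $F$ has finite length.

Let $\cB\subset\cD$ be generated by the $T(k)$ with $k\ge0$. We are going to compute
the quotient $\cB/\cB(1)$.

\subsection{Staircase complexes}

We need four kinds of complexes, modelled on those of \cite{fo,ds}. Each of them maps
to a vector bundle, its {\it head}. The cone of this map is an iterated extension of
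shifts of other vector bundles, which make up its {\it tail}. For a proper morphism
$f$ of smooth stacks, $f_!$ is the left adjoint of $f^*$.

Let $S$ parametrize the points of $\fX$ together with a line $\ell\subset\ker x$. There
is a projection $f:S\rightarrow\fX$, and setting $W=U/\ell$ defines
$q:S\rightarrow\fY$. Both maps are compatible with $w$. Let $\nabla=f_!q^*$. In the
bundle of lines in $U$, the stack $S$ is the zero locus of a section of
$V\otimes\ell^*$. By the Koszul complex and Bott's theorem, $\nabla W_\gamma$ is built
from the Schur powers of $U^*$ with highest weights $[\gamma;j]$, $0\le j\le7$, where
for a partition $\gamma=abc$,
\begin{equation}\label{bott}
[\gamma;j]=\left\{\begin{array}{ll}
(a,\,b,\,c,\,j)&\mathrm{if}\;\;j\le c,\\
(a,\,b,\,j-1,\,c+1)&\mathrm{if}\;\;c+2\le j\le b+1,\\
(a,\,j-2,\,b+1,\,c+1)&\mathrm{if}\;\;b+3\le j\le a+2,\\
(j-3,\,a+1,\,b+1,\,c+1)&\mathrm{if}\;\;a+4\le j.
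\end{array}\right.
\end{equation}
The other values of $j$ contribute nothing. The head is $U_\gamma$, given by $j=0$.

If we ask that $\ell$ be killed by all nine linear forms, the same construction applied
to $S^\gamma(U/\ell)^*$ yields a complex $C_\gamma$ with head $U_\gamma$. Its tail
involves only the bundles
\begin{equation}\label{tail}
S^{[\gamma;j]}U^*(-i),\qquad 1\le j\le9,\quad 0\le i\le\min(2,j).
\end{equation}

On $\fY$, for any non increasing triple $\gamma=abc$, we use lines $\ell\subset W$
killed by $x$ and the bundle $S^{(a,b)}(W/\ell)^*\otimes(\ell^*)^c$. This gives a
complex $C'_\gamma$ with head $W_\gamma$. Its tail is obtained by applying Bott's
algorithm to $(a,b,c+j)$, for $1\le j\le7$. We will need the following cases, and their
twists $C'_{\gamma-1}=C'_\gamma\otimes\det W$.

\begin{center}
\begin{tabular}{llll}
$\gamma$ & tail of $C'_\gamma$\hspace*{2.6cm} & $\gamma$ & tail of $C'_\gamma$\\[2pt]
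$320$ & $321,\,322,\,333,\,443,\,543$ & $300$ & $311,\,321,\,331,\,441,\,541$\\
$220$ & $221,\,222,\,333,\,433,\,533$ & $330$ & $331,\,332,\,333,\,444,\,544$\\
$310$ & $311,\,322,\,332,\,442,\,542$ & $430$ & $431,\,432,\,433,\,444,\,554$
\end{tabular}
\end{center}

Finally, let $K_\gamma=[W_\gamma\rightarrow W_{\gamma-1}^{\oplus2}\rightarrow
W_{\gamma-2}]$ be the Koszul complex of $p_1,p_2$ on $\fY$, with head $W_\gamma$.

\begin{lemma}\label{orth}
Let $\beta$ be a partition with at most three parts.
\begin{enumerate}
\item $\Hom^\bullet(\nabla F,U_\beta(k))$ is zero for $k>0$, and equals
$\Hom^\bullet(F,W_\beta)$ for $k=0$.
\item If $\gamma\not\subset\beta$, then $\Hom^\bullet(C_\gamma,U_\beta(k))=0$ for
all $k$.
\item $\Hom^\bullet(C'_\gamma,W_\beta)$ is zero if $\beta_3>\gamma_3$, or if
$\beta_3=\gamma_3$ and $\gamma\not\subset\beta$. It equals $\CC$ if $\beta=\gamma$.
\item If $\gamma\not\subset\beta$, then $\Hom^\bullet(K_\gamma,W_\beta)=0$.
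\end{enumerate}
\end{lemma}

{\it Proof.}
By adjunction, the last space consists of the invariants in
$S^\gamma W\otimes S^\beta W^*\otimes Sym(W^{\oplus7})$, and Pieri's formula gives (4).

In the other cases, adjunction leads to the cohomology of the stabilizer of $\ell$ with
coefficients in a module $E$. It is computed by the Levi invariants of
$\wedge^\bullet\fu^*\otimes E$, where $\fu$ is the nilradical. Grade everything by the
exponent of $\ell^*$. In (1), this exponent is one on $\fu^*$. It is non negative on the
coordinates of $S$, and zero exactly on those that come from $\fY$. On $U_\beta(k)$ it
is at least $k$, with equality exactly on the subbundle $S^\beta(U/\ell)^*(k)$.
Invariants have exponent zero, so (1) follows.

The same argument proves (3) for $\beta_3>\gamma_3$. For $\beta_3=\gamma_3$ it leaves
the $GL(W/\ell)$-invariants in
$$S^{(\gamma_1,\gamma_2)}(W/\ell)\otimes S^{(\beta_1,\beta_2)}(W/\ell)^*\otimes
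Sym((W/\ell)^{\oplus7}),$$
and Pieri's formula applies again.

For (2) we sum over $k$, which amounts to replacing $GL(U)$ by $SL(U)$. The Levi factor
is then $GL(W)$, with $W=U/\ell$, and $\fu$ acts trivially on the coordinate ring
$Sym(W^{\oplus9})$. By Kostant's theorem, $H^\bullet(\fu,S^\beta U^*)$ is the sum of
$S^\beta W^*$ and of three modules $S^\mu W^*$ with $\mu_3<0$. None of these four
triples contains the partition $\gamma$, so there are no invariants.
$\Box$

\subsection{The weight filtration}

Set $\delta_1=320$, $\delta_2=220$, $\delta_3=310$, $\delta_4=300$, and
$\Sigma_i=\Sigma-\{\delta_1,\ldots,\delta_{i-1}\}$. Thus $\Sigma_1=\Sigma$ and
$\Sigma_5=A\cup(A+1)$. We will use the following observation twice.

\begin{lemma}\label{project}
Let $\cC\subset\cC'$ be subcategories of a triangulated category. Let
$E\rightarrow P\rightarrow Q$ be a triangle, with $Q\in\langle\cC,{}^\perp\cC'\rangle$.
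Then there is a triangle $E'\rightarrow P\rightarrow Q'$ with $Q'\in\cC$, such that
$\Hom^\bullet(E',-)=\Hom^\bullet(E,-)$ on $\cC'$.
\end{lemma}

{\it Proof.}
Take a triangle $L\rightarrow Q\rightarrow Q'$ with $L\in{}^\perp\cC'$ and $Q'\in\cC$.
The fiber $E'$ of $P\rightarrow Q'$ fits in a triangle $E\rightarrow E'\rightarrow L$.
$\Box$

\begin{lemma}\label{small}
For $1\le i\le4$ there is a triangle $F_i\rightarrow W_{\delta_i}\rightarrow Q_i$ in
$D(\fY)$, with $Q_i\in\cN$, such that $\Hom^\bullet(F_i,W_{\delta_i})=\CC$ and
$\Hom^\bullet(F_i,W_\beta)=0$ for $\beta\in\Sigma_{i+1}$.
\end{lemma}

{\it Proof.}
Let $\cY_i$ be generated by $\cN$ and by the left orthogonal of the $W_\beta$,
$\beta\in\Sigma_i$. These categories increase with $i$. By Lemma \ref{orth}, the
complex $C'_{\delta_i}$ has the morphism spaces required of $F_i$. In particular it
belongs to $\cY_{i+1}$. By Lemma \ref{project}, it is enough to show that its tail lies
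in $\cY_i$.

Lemma \ref{orth} also shows that $\cY_1$ contains $K_\gamma$ if
$\gamma\not\subset321$, and contains $C'_\gamma$ if $\gamma_3<0$ or $\gamma=330,430$. By
induction on $m$, the complexes $K_\gamma$ give $W_\gamma\in\cY_1$ for all
$\gamma\in A+m$, $m\ge0$. According to the table, this settles the cases $i=1,2$.

Now let $\gamma=320$ or $220$. We have just seen that $W_\gamma\in\cY_3$. The complex
$C'_{\gamma-1}$ gives $W_{\gamma-1}\in\cY_1$, and then the Koszul complexes give
$W_{\gamma+m}\in\cY_3$ for all $m\ge0$. This settles the case $i=3$.

Finally let $\gamma=330$ or $430$. The tails of $C'_\gamma$ and $C'_{\gamma-1}$ are now
known to lie in $\cY_3$. So $\cY_3$ contains $W_\gamma$ and $W_{\gamma-1}$, hence also
$W_{\gamma+1}$. This settles the case $i=4$.
$\Box$

\begin{proposition}\label{lattice}
The functor $\nabla$ is fully faithful on $\cN$, and there are exceptional objects
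$E_1,\ldots,E_4$ such that
$$\cB=\langle\cB(1),\,\nabla\cN,\,E_4,\,E_3,\,E_2,\,E_1\rangle .$$
\end{proposition}

{\it Proof.}
Let $\cB_i$ be generated by $\cB(1)$ and the $U_\beta$, $\beta\in\Sigma_i$, so that
$\cB_1=\cB$. For $\gamma\in A+c$, formula (\ref{bott}) shows that
\begin{equation}\label{good}
S^{[\gamma;j]}U^*=\left\{\begin{array}{ll}
U_{\gamma-j}(j)&\mathrm{if}\;\;j\le c,\\
U_\beta(c+1)\;\;\mathrm{with}\;\;\beta\in\Sigma,\;\;\mathrm{or}\;\;0,&
\mathrm{if}\;\;c<j\le c+7.
\end{array}\right.
\end{equation}
So for $\gamma\in\Sigma_5$ the tail of $\nabla W_\gamma$ lies in $\cB(1)$. By
Lemma \ref{orth}(1), $\nabla$ is fully faithful on $\cN$ and
$\cB_5=\langle\cB(1),\nabla\cN\rangle$.

Let $\cZ_i=\langle\cB_5,{}^\perp\cB_i\rangle\subset D(\fX)$. By Lemma \ref{orth}(2),
$\cZ_1$ contains all the twists of $C_\gamma$, for $\gamma\notin\Sigma$. Using
(\ref{tail}), (\ref{good}) and induction on $c$, we get
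\begin{equation}\label{reduce}
U_\gamma(k)\in\cZ_1\qquad\mathrm{for}\;\;\gamma\in A+c,\quad c\ge0,\quad k\ge0.
\end{equation}
The tail of $\nabla W_{\delta_i}$ consists of the bundles $U_\beta(1)$, for the
following $\beta$.

\begin{center}
\begin{tabular}{llll}
$\delta_1$: & $210,\,211,\,222,\,332$\hspace*{1.5cm} & $\delta_3$: & $200,\,211,\,221,\,331$\\
$\delta_2$: & $110,\,111,\,222,\,322$ & $\delta_4$: & $200,\,210,\,220,\,330$
\end{tabular}
\end{center}

All these bundles lie in $\cB(1)$ or are covered by (\ref{reduce}), except
$U_{331}(1)$ and $U_{330}(1)$. The tail of $C_{331}(1)$ consists of bundles
$U_\beta(k)$ with
$$k\ge1,\qquad\beta=220,\,110,\,111,\,222,\,322,\,422,$$
so $U_{331}(1)\in\cZ_1$. For $C_{330}(1)$ we find
$$k\ge0,\qquad\beta=220,\,221,\,222,\,333,\,433,\,533,$$
so $U_{330}(1)$ lies in the category generated by $\cZ_1$ and $U_{220}$.

We now construct $E_1,\ldots,E_4$ in this order. Consider the composition
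$\nabla F_i\rightarrow\nabla W_{\delta_i}\rightarrow U_{\delta_i}$. Its cone is built
from $\nabla Q_i\in\cB_5$ and the tail of $\nabla W_{\delta_i}$. Suppose that this tail
lies in $\cZ_i$, as we know it does for $i\le3$. Then Lemmas \ref{project},
\ref{orth}(1) and \ref{small} provide a morphism $E_i\rightarrow U_{\delta_i}$ with cone
in $\cB_5$, such that
$$E_i\in{}^\perp\cB_{i+1},\qquad
\Hom^\bullet(E_i,E_i)=\Hom^\bullet(E_i,U_{\delta_i})=\CC .$$
Hence $\cB_i=\langle\cB_{i+1},E_i\rangle$ and $U_{\delta_i}\in\cZ_{i+1}$. In particular
$U_{220}\in\cZ_3$, so our assumption also holds for $i=4$.
$\Box$

\subsection{Windows}

For a complex $M$ of bigraded $\Lambda$-modules we denote by $M_k$ its part of weight
$k$, whose cohomology is $\Hom^\bullet(T(-k),M)$. Let $\Gamma_\pm$ be derived local
cohomology with respect to the ideal generated by $R_{\pm1}$. An object of
$\cB^\perp\subset\cD$ has weights bounded below, so it vanishes on $Z^-$. Dually, an
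object of ${}^\perp\cB\subset\cD$ vanishes on $Z^+$.

By Serre vanishing on $Z^+=\mathrm{Proj}\,R_{\ge0}$, there is an integer $k_0$ such
that $(\Gamma_+\Lambda)_k=0$ for $k\ge k_0$. Hence
\begin{equation}\label{bound}
(\Gamma_+M)_k=0\qquad\mathrm{for}\;\;k\ge k_0,
\end{equation}
for every $M$ in the localizing subcategory generated by $\cB$ in the unbounded derived
category.

Proposition \ref{lattice} decomposes every object of $\cD$ with respect to $\cB(1)$ and
its left orthogonal. We need the same on the other side.

\begin{lemma}\label{right}
There is a decomposition $\cB=\langle\cK,\cB(1)\rangle$.
\end{lemma}

{\it Proof.}
In the unbounded derived category there is a triangle $L\rightarrow T\rightarrow K$,
with $L$ in the localizing subcategory generated by $\cB(1)$, and $K$ right orthogonal
to it. It is enough to prove that $K\in\cD$. Indeed $L$ is then compact, and hence
belongs to $\cB(1)$.

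We have $K_k=0$ for $k<0$. For $k\ge0$, choose a triangle
$E\rightarrow T(-k)\rightarrow Q$ in $\cD$, with $Q\in\cB(1)$ and
$E\in{}^\perp\cB(1)$. Then
$$\Hom^\bullet(T(-k),K)=\Hom^\bullet(E,K)=\Hom^\bullet(E,T).$$
So the total cohomology of each $K_k$ is finitely generated over $R_0$.

Let $\tilde K$ be the complex of sheaves on $Z^+$ associated with the complex of
$R$-modules $K$. By (\ref{bound}), $K_k=R\Gamma(Z^+,\tilde K(k))$ for $k\ge k_0$. Embed
$Z^+$ in a projective space over $R_0$. Beilinson's resolution of the diagonal
recovers $\tilde K$ from finitely many of these complexes, so $\tilde K$ is bounded
with coherent cohomology. For $k$ large enough we then have
$H^i(K_k)=H^0(Z^+,{\mathcal H}^i(\tilde K)(k))$ for all $i$. So the total cohomology of
$K$ is finitely generated, and $K\in\cD$.
$\Box$

\medskip
Let $\cF\subset\cB$ consist of the objects whose cohomology has finite length.

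\begin{lemma}\label{local}
Let $M,M'\in\cD$.
\begin{enumerate}
\item If $M\in{}^\perp\cF$ and $M'\in\cB$, restriction to $Z^+$ preserves
$\Hom^\bullet(M,M')$.
\item If $M\in\cB$ and $M'\in\cF^\perp$, restriction to $Z^-$ preserves
$\Hom^\bullet(M,M')$.
\end{enumerate}
\end{lemma}

{\it Proof.}
For (1) we must show that $\Hom^\bullet(M,\Gamma_+M')=0$. The complex $\Gamma_+M'$ is a
homotopy colimit of Koszul complexes on powers of the Pl\"ucker coordinates of weight
one. They belong to $\cB$ and vanish on $Z^+$, so we may suppose that $M'$ itself
vanishes on $Z^+$. Then $H_k=\Hom^\bullet(M,M'(k))$ is zero for $k$ large.

Tensor $M'$ with the homological Koszul complex of the Pl\"ucker coordinates of weights
$0$ and $-1$. The result $F$ is built from objects $M'(j)$ with $j\ge0$ and is supported
at the vertex, so $F\in\cF$. Suppose that $k\ge0$ is maximal such that $H_k\ne0$. Then
$\Hom^\bullet(M,F(k))$ is the Koszul homology of the complex computing $H_k$, with
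respect to the coordinates of weight zero. These have positive degree, so this homology
is non zero by Nakayama's lemma. This is impossible since $F(k)\in\cF$. Hence $H_0=0$.

The proof of (2) is symmetric. The space $\Hom^\bullet(M,\Gamma_-M')$ is a colimit of
spaces $\Hom^\bullet(M_n,M')$, for Koszul complexes $M_n\in\cB$ that vanish on $Z^-$.
The spaces $\Hom^\bullet(M_n(k),M')$ are zero for $k$ large. We conclude as before,
after tensoring $M_n$ with the cohomological Koszul complex of the coordinates of
weights $0$ and $1$.
$\Box$

\medskip
{\it Proof of Theorem \ref{flip}.}
By (\ref{serre}), the subcategories ${}^\perp\cF$ and $\cF(1)^\perp$ of $\cD$ coincide.
Call this subcategory $\cL$, and let
$$\cG^+=\cB\cap\cL,\qquad\cG^-=\cB(1)\cap\cL .$$
By Lemma \ref{local}, the restriction functors $\cG^\pm\rightarrow D(Z^\pm)$ are fully
faithful.

They are also essentially surjective. Let $k\ge k_0$, so that $T(-k)\in\cL$ by
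(\ref{bound}). By Proposition \ref{lattice}, $T(-k)$ differs from an object of $\cB$ by
an object of ${}^\perp\cB$. The latter lies in $\cL$ and vanishes on $Z^+$. Hence the
restriction of $T(-k)$ to $Z^+$ comes from $\cG^+$. Likewise, by Lemma \ref{right},
$T(-k)$ differs from an object of $\cB(1)$ by an object of $\cB(1)^\perp$, which lies in
$\cL$ and vanishes on $Z^-$. Hence the restriction of $T(-k)$ to $Z^-$ comes from
$\cG^-$. These restrictions generate $D(Z^\pm)$ up to direct summands, and $\cG^\pm$ is
idempotent complete.

Finally $\cK\subset\cB(1)^\perp\subset\cL$, so Lemma \ref{right} gives
$\cG^+=\langle\cK,\cG^-\rangle$. The category $\cK\simeq\cB/\cB(1)$ is described by
Proposition \ref{lattice}. All the functors we have used are $\CC[w]$-linear.
$\Box$

\section{The derived category}

\subsection{Singularity categories}

Let $\cC$ be a graded $\CC[w]$-linear dg category. Consider the category of modules
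over $\CC[w]/(w)$ in $\cC$, take its quotient by the thick subcategory generated by the
free modules, and denote by $\cC^{sg}$ the idempotent completion. For $\cC=D(Z)$, this
is the equivariant singularity category of the hypersurface $w=0$. We need three
standard facts.
\begin{enumerate}
\item A $\CC[w]$-linear semiorthogonal decomposition of $\cC$, with components $\cC_i$,
induces one of $\cC^{sg}$, with components $\cC_i^{sg}$. Indeed the projection functors
act on modules and preserve the free ones; compare \cite{hlp}.
\item Let $Z$ be the total space of the dual of a vector bundle on a smooth variety,
and let $w$ be defined by a section. Then $D(Z)^{sg}$ is the bounded derived category of
the derived zero locus of this section \cite{is,sh,to}. A bundle on the zero section of
$Z$ corresponds to its restriction to the zero locus, up to a shift and a fixed
determinantal twist.
\item If $\cC$ is generated by an exceptional object, in the sense of the previous
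section, then $\cC^{sg}\simeq D^b(\mathrm{pt})$. This is the case of (2) where $Z$ is a
point.
\end{enumerate}

\begin{lemma}\label{middle}
The category $\cN^{sg}$ is equivalent to $\cC_B$. Together with five consecutive twists
of $\cA$, it generates $D^b(B)$.
\end{lemma}

{\it Proof.}
Let $\pi:Z^0\rightarrow G(3,V)$ be the projection and $\iota$ the zero section, whose
normal bundle is $\cO(-1)^{\oplus2}$. We claim that
$$D(Z^0)=\langle\iota_*\cA(-5),\ldots,\iota_*\cA(-1),\,\cN\rangle .$$
Indeed $\Hom^\bullet(\cA(m),\cA)=0$ for $1\le m\le6$. This implies that the $25$
generators of the first five blocks form an exceptional collection, and that they
receive no morphisms from $\pi^*\cA$ or $\pi^*\cA(1)$. The Koszul resolution of the zero
section shows that the right hand side contains $\pi^*\cA(m)$ for $-5\le m\le1$. These
categories generate $D(Z^0)$ by Fonarev's theorem. It remains to apply the three facts
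above.
$\Box$

\subsection{The exceptional collection}

{\it Proof of Theorem \ref{fec}.}
For the moment we consider $B$ and $Y$ as derived zero loci. Theorem \ref{flip} and
Lemma \ref{middle} give the decomposition
$$D^b(X)=\langle\cC_B,\,E_4,\,E_3,\,E_2,\,E_1,\,D^b(Y)\rangle .$$
Since $X$ is smooth and projective, the total Ext spaces in $D^b(Y)$ and in $\cC_B$ are
finite dimensional. The same is then true in $D^b(B)$, which is generated by $\cC_B$
and vector bundles, $B$ being proper and Gorenstein. Now the Ext algebra of a point on a
derived zero locus is finite dimensional only if the section is transverse at that
point. Hence $B$ and $Y$ are smooth of the expected dimensions. By Lemma \ref{eight},
$Y$ consists of eight reduced points.

The Hodge diamond of $X$ is diagonal, and the Hodge conjecture holds for uniruled
fourfolds \cite{cm}. So Chern characters span $HH_0(X)$, and by additivity they span
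$HH_0(\cC_B)$. By Proposition \ref{cy} and Lemma \ref{semisimple}, $\cC_B$ is generated
by orthogonal exceptional objects. The Betti numbers of $X$ add up to $19$, so there
are $19-4-8=7$ of them.
$\Box$

\subsection{Concluding remarks}

Our collection is not explicit, since Lemma \ref{semisimple} only proves that seven of
its members exist. We do not know whether it can be mutated into a strong collection of
vector bundles. By \cite[Theorem A.3]{lzz}, a full exceptional collection on $X$
contains at most one line bundle.

In view of Theorem \ref{fec}, Dubrovin's conjecture predicts that the big quantum
cohomology of $X$ is generically semisimple. Our decomposition also suggests that small
quantum multiplication by the hyperplane class has four simple eigenvalues, and two
more of multiplicities seven and eight. We have not checked these predictions.

\end{document}
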